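\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bbm}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\bbz{\mathbb Z}
\def\bbf{\mathbb F}
\def\bbone{{\mathbbm 1}}
\def\vol{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}
\title{On Stein's Method for Higher-Dimensional Dedekind Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work determines the limiting distribution of Zagier's higher-dimensional Dedekind sums with a prime denominator. For every even $n\geq 4$, and without averaging over the denominator $p$, these sums divided by $p(\log p)^{n-1}$ converge to an explicit Cauchy law. This extends to all dimensions the Cauchy law for classical Dedekind sums. It follows from a stable limit theorem, with a rate, for sums over a random subspace of $\bbf_p^n$ of any dimension. The same theorem gives the limit laws of the worst-case error and of the Zaremba index of a random lattice rule. None of the stable limits has a first moment, and the proof relies on a Lindeberg-type interpolation, written with the Stein operator and semigroup of Arras and Houdr\'e for such laws. The identity it calls for is verified by unipotent averaging, and is combined with expansion in $SL_2(\bbf_p)$.
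\end{abstract}

\section{Introduction}
For a prime $p$, an even integer $n$ and $a\in(\bbf_p^*)^n$, the higher-dimensional Dedekind sum of Zagier \cite{Z73} is
\begin{align*}
d(p;a)=(-1)^{n/2}\sum_{k=1}^{p-1}\cot\frac{\pi ka_1}{p}\cdots\cot\frac{\pi ka_n}{p}.
\end{align*}
These sums are the signature defects of cyclic group actions, and $d(p;a)/p$ is, up to sign, the eta invariant of a lens space of dimension $2n-1$ (see \cite{HZ74,APS}). For $n=2$, $d(p;a,1)=-4p\,s(a,p)$, where $s$ is the classical Dedekind sum. Vardi \cite{V93} proved that $s(a,q)/\log q$ has a Cauchy limit law when both $a$ and $q$ are random, and rates of convergence are given in \cite{BD22}. For a single denominator, tail estimates are in \cite{ABH24}, and the Cauchy law was obtained only very recently in \cite{Wu26} (see \cite{FD26} for Gaussian analogues). All these works concern $n=2$, where continued fractions are available. For $n\geq4$ no limit law seems to be known, even on average over the denominator. We settle this problem for prime denominators: if $a$ is uniformly distributed, then
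\begin{align}\label{eq:intro}
\frac{d(p;a)}{p(\log p)^{n-1}}\underset{p\to+\infty}{\Longrightarrow}\frac{(2/\pi)^{n-1}}{(n-1)!}\,\mathbf{C},
\end{align}
where $\mathbf C$ is a standard Cauchy random variable.

The sum $d(p;a)$ is dominated by the vectors of the lattice $\bbz a+p\bbz^n$ whose coordinates have an unusually small product. The closest results in higher dimension are those of Dolgopyat and Fayad \cite{DF20}, who extended Kesten's theorem \cite{K60} to random boxes, and of Bj\"orklund and Gorodnik \cite{BG23}. Both prove Poisson limit theorems for such vectors, and the way a Cauchy law emerges below is the one found in \cite{DF20}. In both, however, the lattice is drawn from a continuous distribution. Here there are only about $p^{n-1}$ lattices, and the relevant vectors have all shapes, with coordinates ranging from $1$ to $p$. The equidistribution of Hecke points \cite{COU01} reaches only a part of this range.

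Our approach is a Lindeberg-type interpolation, written in the language of the work of Arras and Houdr\'e \cite{AH19} on Stein's method for self-decomposable laws without a first moment (see also \cite{CNXYZ}, and \cite{Bar90} for the generator approach). They write the Stein operator through increments $f(w+y)-f(w)$, which make sense for bounded $f$ however heavy the tails, and they invert it with a Mehler-type semigroup. Such an increment is exactly the effect of adding one lattice vector to the sum. We add the vectors in the order given by the ratio of their first two coordinates. The interpolation reduces the limit theorem to an approximate Stein identity at each step. To check it, we average over the substitutions $v_1\mapsto v_1+kv_2$, which leave the vectors already added essentially in place and randomize the next ones. As $k$ must be an integer, this treats the two halves $|v_1|\gg|v_2|$ and $|v_2|\gg|v_1|$ separately. The halves are then shown to be nearly independent by the method of Bourgain and Gamburd \cite{BG08}, used as in \cite{MMS22}. For $n=2$, a decorrelation of modular inverses plays the corresponding role in \cite{FD26}.

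The paper is organized as follows. Section \ref{sec:not} fixes the notation and proves, in the language of \cite{AH19}, a bound for stable approximation along a sequence of partial sums. Section \ref{sec:second} contains second moment estimates for a random subspace of $\bbf_p^n$. In Section \ref{sec:main}, the Stein identity is established and the main result, Theorem \ref{thm:main}, is proved. Section \ref{sec:app} deduces \eqref{eq:intro} and the limit laws for lattice rules. Two technical lemmas are proved in the appendix.

\section{Notations and Preliminaries}\label{sec:not}
Throughout, $n\geq3$ and $1\leq r\leq n-1$ are fixed, $p$ is a large prime and $L=\log p$. The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $n$, $r$ and the exponent $s$ introduced below. The M\"obius function is $\mu$. Let $\mathcal H_k$ be the set of $\mathcal C^k$ functions on $\bbr$ which are bounded by $1$ together with their first $k$ derivatives, and let
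\begin{align*}
d_{W_4}(Y,Y')=\sup_{h\in\mathcal H_4}|\bbe h(Y)-\bbe h(Y')|.
\end{align*}
The supremum can be restricted to $h\in\mathcal C_c^\infty(\bbr)$ (see \cite[Section 2]{AH19}). This distance is subadditive for sums of independent variables, and convergence for it implies convergence in law.

Let $\Lambda$ be uniformly distributed among the $r$-dimensional subspaces of $\bbf_p^n$. We identify $\Lambda$ with its preimage in $\bbz^n$. A given non-zero vector of $\bbf_p^n$ belongs to $\Lambda$ with probability $\varrho$, and two given independent vectors both do with probability $\varrho_2$, where
\begin{align*}
\varrho=\frac{p^r-1}{p^n-1}=p^{r-n}(1+O(1/p)),\qquad \varrho_2=\varrho\,\frac{p^r-p}{p^n-p}\leq\varrho^2.
\end{align*}
An integer vector is called primitive if its coordinates are coprime. Set
\begin{align*}
Q=\{v\in\bbz^n:\,0<|v_j|<p/2,\ 1\leq j\leq n\},\qquad T=\frac{p^{n-r}}{L^{n-1}},\qquad z(v)=\frac{|v_1\cdots v_n|}{T}.
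\end{align*}
Summing first over one coordinate, for all $x>0$,
\begin{align}\label{eq:count}
\bbe\,\#\{v\in\Lambda\cap Q:\,z(v)\leq x\}\leq\varrho\sum_{0<|v_1|,\dots,|v_{n-1}|<p/2}\frac{2xT}{|v_1\cdots v_{n-1}|}\leq Cx.
\end{align}
The object of study is
\begin{align*}
W=T^s\sum_{v\in\Lambda\cap Q}F(v),
\end{align*}
in one of the following two cases:
\begin{itemize}
\item[(C)] $n$ is even, $s=1$ and $F(v)=\prod_{j=1}^n\frac{\pi}{p}\cot\frac{\pi v_j}{p}$;
\item[(P)] $s>1$ and $F(v)=|v_1\cdots v_n|^{-s}$.
\end{itemize}

Let us describe the limit. The polytope $\Delta=\{t\in[0,1]^n:\,t_1+\dots+t_n=n-r\}$ is endowed with the measure $dt_1\cdots dt_{n-1}$, whose total mass is denoted by $e_{n,r}$. By Laplace's formula, $(n-1)!\,e_{n,r}$ is the number of permutations of $n-1$ letters with $r-1$ descents. In particular $e_{n,1}=e_{n,n-1}=1/(n-1)!$. Set
\begin{align*}
\alpha=\frac1s,\qquad b=2\zeta(ns),\qquad\theta=\frac{2^{n-1}e_{n,r}}{\zeta(n)},\qquad\mathcal Lf(w)=\theta\int_0^{+\infty}D_zf(w)\,dz,
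\end{align*}
where
\begin{align*}
D_zf(w)=\begin{cases}\frac12\left(f(w+b/z)+f(w-b/z)\right)-f(w)&\text{in case (C),}\\ f(w+bz^{-s})-f(w)&\text{in case (P).}\end{cases}
\end{align*}
For $f\in\mathcal H_2$, $|D_zf|\leq C\min(1,z^{-2})$ in case (C) and $|D_zf|\leq C\min(1,z^{-s})$ in case (P). Hence $\|\mathcal Lf\|_\infty\leq C$. The operator $\mathcal L$ is the L\'evy generator of the strictly $\alpha$-stable variable $X$ given by
\begin{align}
\bbe e^{i\xi X}&=\exp\left(-\pi2^{n-1}e_{n,r}|\xi|\right),&&\xi\in\bbr,\text{ in case (C),}\label{eq:XC}\\
\bbe e^{-uX}&=\exp\left(-\theta\,\Gamma(1-\alpha)(bu)^{\alpha}\right),&&u\geq0,\text{ in case (P).}\label{eq:XP}
\end{align}
In both cases $\bbe|X|=+\infty$. For $0<\tau\leq1$, let $X_\tau=\tau^{1/\alpha}X$. The semigroup and the Stein operator attached to $X_\tau$ in \cite{AH19} are
\begin{align*}
P_th(x)=\bbe h\left(e^{-t}x+(1-e^{-\alpha t})^{1/\alpha}X_\tau\right),\qquad\mathcal Af(x)=-xf'(x)+\alpha\tau\mathcal Lf(x),
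\end{align*}
and $\partial_tP_th=\mathcal AP_th$ for $h\in\mathcal C_c^\infty(\bbr)$ (see \cite[Lemma 4.1 and the proof of Theorem 4.1]{AH19}). Integrating this relation in $t$ solves the Stein equation. We integrate it along a sequence of partial sums instead, in the manner of Lindeberg's method.

\begin{thm}\label{thm:stein}
Let $Y_0=0,Y_1,\dots,Y_m$ be real random variables, and let $\tau_1,\dots,\tau_m\geq0$ have sum $\tau\in(0,1]$. Assume that, for all $f\in\mathcal H_2$ and all $1\leq k\leq m$,
\begin{align}\label{eq:steinid}
\left|\bbe\left[f(Y_k)-f(Y_{k-1})-\tau_k\mathcal Lf(Y_{k-1})\right]\right|\leq\varepsilon_k.
\end{align}
Then $d_{W_4}(Y_m,X_\tau)\leq\sum_k\varepsilon_k+C\sum_k\tau_k^2$. Moreover, $d_{W_4}(X_\tau,X)\leq C(1-\tau)$.
\end{thm}

\begin{proof}
Let $h\in\mathcal H_4\cap\mathcal C_c^\infty(\bbr)$. For $\lambda=\tau e^{-\alpha t}$, set
\begin{align*}
u_\lambda(w)=(P_th)(e^tw)=\bbe h\left(w+(\tau-\lambda)^{1/\alpha}X\right).
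\end{align*}
Then $u_\lambda\in\mathcal H_4$, $u_\tau=h$, and $u_\lambda$ extends continuously to $\lambda=0$ with $u_0(0)=\bbe h(X_\tau)$. The drift of $\mathcal A$ cancels the derivative of the dilation, and $\mathcal L$ is homogeneous of degree $\alpha$. Therefore
\begin{align*}
\frac{d}{dt}(P_th)(e^tw)=\alpha\tau(\mathcal LP_th)(e^tw)=\alpha\lambda\,\mathcal Lu_\lambda(w),
\end{align*}
that is, $\partial_\lambda u_\lambda=-\mathcal Lu_\lambda$. Since $\mathcal L$ commutes with translations, $|\partial_\lambda u_\lambda|\leq C$ and $|\partial^2_\lambda u_\lambda|=|\mathcal L^2u_\lambda|\leq C$. With $\lambda_k=\tau_1+\dots+\tau_k$,
\begin{align*}
\bbe h(Y_m)-\bbe h(X_\tau)&=\sum_k\bbe\left[u_{\lambda_k}(Y_k)-u_{\lambda_{k-1}}(Y_{k-1})\right]\\
&=\sum_k\left(\bbe\left[u_{\lambda_k}(Y_k)-u_{\lambda_k}(Y_{k-1})-\tau_k\mathcal Lu_{\lambda_k}(Y_{k-1})\right]+O(\tau_k^2)\right).
\end{align*}
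This proves the first bound. The second follows from $|\partial_\lambda u_\lambda(0)|\leq C$, applied to the semigroup of $X_1=X$.
\end{proof}

\section{Second Moments for Random Subspaces}\label{sec:second}
For a function $\Phi$ on $Q$, viewed as a function on $(\bbf_p^*)^n$, let $\Sigma(\Phi)=\sum_{v\in\Lambda\cap Q}\Phi(v)$. Separating proportional pairs from independent ones,
\begin{align}\label{eq:second}
\bbe\,\Sigma(\Phi)\Sigma(\Phi')=(\varrho-\varrho_2)\sum_{\kappa\in\bbf_p^*}\sum_{v\in Q}\Phi(v)\Phi'(\kappa v)+\varrho_2\sum_{v\in Q}\Phi(v)\sum_{v\in Q}\Phi'(v).
\end{align}
For product functions, the inner sum factors into sums over the planar lattices $\Gamma_\kappa=\{(x,y)\in\bbz^2:\,y\equiv\kappa x\ (p)\}$. These are studied in Lemma \ref{lem:planar}, whose notation is used in this section.

\begin{prop}\label{prop:var}
If $B\subset Q$ is a product of intervals of integers, then $\operatorname{Var}\#(\Lambda\cap B)\leq CL^2\varrho\,\#B$.
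\end{prop}

\begin{proof}
Let $B=\prod_jI_j$, and write $\#\{x\in I_j:\,\kappa x\in I_j\}=(\#I_j)^2/(p-1)+R_j(\kappa)$. Then $\sum_\kappa R_j(\kappa)=0$, and both terms on the right are at most $\#I_j$ in absolute value. By the theorem of Ayyad, Cochrane and Zheng \cite{ACZ96}, the congruence $x_1x_2\equiv x_3x_4\ (p)$ has $(\#I_j)^4/p+O((\#I_j)^2L^2)$ solutions in $I_j^4$. Thus $\sum_\kappa R_j(\kappa)^2\leq CL^2(\#I_j)^2$. Expand the product over $j$. The terms with exactly one factor $R_j$ sum to zero, and the Cauchy--Schwarz inequality applies to those with at least two. This gives
\begin{align*}
\sum_\kappa\#\{v\in B:\,\kappa v\in B\}=\frac{(\#B)^2}{(p-1)^{n-1}}+O(L^2\#B).
\end{align*}
Next, $(\varrho^2-\varrho_2)(p^n-1)=(\varrho-\varrho_2)(p-1)$. So, by \eqref{eq:second}, the variance equals
\begin{align*}
(\varrho-\varrho_2)\left((\#B)^2\left(\frac1{(p-1)^{n-1}}-\frac{p-1}{p^n-1}\right)+O(L^2\#B)\right).
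\end{align*}
The difference of fractions is $O(p^{-n})$, and $\#B\leq p^n$.
\end{proof}
\noindent
For odd functions, the logarithmic loss disappears and different scales decorrelate.

\begin{prop}\label{prop:odd}
Let $1\leq V_j,V_j'\leq p/2$. Let $\phi_j$ and $\phi_j'$ be odd functions on $\bbr$, supported in $[-V_j,V_j]$ and $[-V_j',V_j']$, of total variation at most $1/V_j$ and $1/V_j'$ respectively. Then, for $\Phi=\bigotimes_j\phi_j$ and $\Phi'=\bigotimes_j\phi_j'$,
\begin{align*}
|\bbe\,\Sigma(\Phi)\Sigma(\Phi')|\leq C\varrho\prod_{j=1}^n\frac1{\sqrt{V_jV_j'}}\min\left(\frac{V_j}{V_j'},\frac{V_j'}{V_j}\right)^{1/6}.
\end{align*}
\end{prop}

\begin{proof}
The last term of \eqref{eq:second} vanishes. Let $\omega_j$ be the function of Lemma \ref{lem:planar} for $(V_j,V_j')$. We claim that
\begin{align*}
\Big|\sum_{(x,y)\in\Gamma_\kappa}\phi_j(x)\phi'_j(y)\Big|\leq\frac{C\omega_j(\kappa)}{V_jV_j'}.
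\end{align*}
If $\omega_j(\kappa)=0$, the sum is zero. Otherwise, write $\phi_j$ and $\phi_j'$ as superpositions of indicators of intervals and apply Lemma \ref{lem:planar} (i). The area terms add up to $p^{-1}\int\phi_j\int\phi_j'=0$, and the claim follows. Now apply H\"older's inequality in $\kappa$ with $n$ equal exponents, together with Lemma \ref{lem:planar} (iv), and note that $1/2-1/n\geq1/6$.
\end{proof}
\noindent
The last estimate shows that lattice vectors in different directions do not cluster.

\begin{prop}\label{prop:pairs}
Let $H\geq2$ and $1\leq V_j,V_j'\leq p/H$, and set $\mathsf v=\varrho\prod_jV_j$ and $\mathsf v'=\varrho\prod_jV_j'$. The expected number of pairs $v,v'\in\Lambda\cap Q$, linearly independent over $\mathbb Q$, with $|v_j|\leq V_j$ and $|v_j'|\leq V_j'$ for all $j$, is at most
\begin{align*}
C\,\mathsf v\mathsf v'+CL^2\sqrt{\mathsf v\mathsf v'}\left(H^{-1}+p^{-1/(4n)}\right).
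\end{align*}
\end{prop}

\begin{proof}
The pairs which are independent modulo $p$ contribute at most $C\mathsf v\mathsf v'$. Each of the others has probability $\varrho$ and satisfies $v'\equiv\kappa v$ for some $\kappa$. The $n$ points $(v_j,v_j')$ then belong to $\Gamma_\kappa$, and are not all on one line through the origin. Let $\mathcal J$ be the set of those $j$ for which $(v_j,v_j')$ is a multiple of the minimal vector associated with $(V_j,V_j')$. By Lemma \ref{lem:planar} (ii), the number of pairs with a given $\mathcal J$ is at most
\begin{align*}
C\prod_{j\notin\mathcal J}\frac{V_jV_j'}{p}\sum_\kappa\prod_{j\in\mathcal J}\omega_j(\kappa).
\end{align*}
Let $\Pi=\prod_jV_jV_j'$. If $\#\mathcal J\leq1$, Lemma \ref{lem:planar} (iii) bounds this by $Cp^{1-n}\Pi\leq C\varrho\,\Pi$. If $2\leq\#\mathcal J<n$, then Lemma \ref{lem:planar} (iii), the Cauchy--Schwarz inequality and $V_jV_j'/p\leq\sqrt{V_jV_j'}/H$ give the bound $CL^2\sqrt\Pi/H$.

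If $\#\mathcal J=n$, only those $\kappa$ for which two of the minimal vectors are independent contribute. The determinant of these two is a non-zero multiple of $p$, so one of them, $(x,y)$, satisfies $|xy|\geq\sqrt{p/2}$. H\"older's inequality and Lemma \ref{lem:planar} (iv) and (v) give the bound $C\sqrt\Pi\,(L^2p^{-1/4})^{1/n}$. It remains to multiply these three bounds by $\varrho$.
\end{proof}

\section{The Stein Identity for Random Subspaces}\label{sec:main}
Set $\beta=1/2$ in case (C) and $\beta=s-1$ in case (P). This section is devoted to the following result.

\begin{thm}\label{thm:main}
Let $n\geq3$ and $1\leq r\leq n-1$. In both cases (C) and (P), with $X$ given by \eqref{eq:XC} or \eqref{eq:XP}, and for all large primes $p$,
\begin{align*}
d_{W_4}(W,X)\leq C\,\frac{(\log\log p)^2}{(\log p)^{\beta/(2+\beta)}}.
\end{align*}
\end{thm}
\noindent
We use the parameters
\begin{align*}
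K=L^{\frac1{2+\beta}},\quad M=\lceil L^{s+2}\rceil,\quad H=\lceil e^{(\log L)^2}\rceil,\quad\eta=\frac{\log H}{L},\quad\varepsilon=K^{-\beta}+K^2\eta.
\end{align*}
The goal is then $d_{W_4}(W,X)\leq C\varepsilon$. A quantity is called \emph{negligible} if it is $O(L^CH^{-c})$, and it is then smaller than any fixed power of $1/L$. Let
\begin{align*}
\mathcal R&=\Big\{v\in(\bbr^*)^n:\,\prod_j2^{\lfloor\log_2|v_j|\rfloor}\leq KT\Big\},\\
\mathcal I&=\Big\{v\in\bbr^n:\,H^3\leq|v_j|\leq p/H^3\text{ for all }j,\ \big|\log|v_1/v_2|\big|\geq3\log H,\ z(v)\geq1/L\Big\},
\end{align*}
so that $\{0<z\leq K\}\subset\mathcal R\subset\{z\leq2^nK\}$. A \emph{cell} is a box
\begin{align*}
B=\{v:\,V_j\leq\sigma_jv_j<2^{1/M}V_j,\ 1\leq j\leq n\},\qquad V_j\in2^{\bbz/M},\quad\sigma_j=\pm1,\quad\sigma_n=1.
\end{align*}
Let $\mathcal B$ be the family of the cells contained in $\mathcal R$ which meet $\mathcal I$. It has at most $L^C$ elements, and their integer points belong to $Q$. Let $F_0(v)=1/(v_1\cdots v_n)$ in case (C) and $F_0=F$ in case (P). For $B\in\mathcal B$, set
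\begin{gather*}
N_B=\#\{v\in\Lambda\cap B:\,v\text{ primitive}\},\qquad m_B=\frac{\varrho\vol(B)}{\zeta(n)},\\
y_B=b\,T^sF_0(\sigma_1V_1,\dots,\sigma_nV_n).
\end{gather*}
All the sides of $B$ are longer than $cH^3/M$. Hence $\bbe N_B\leq Cm_B$. Moreover, $L^{-C}\leq m_B\leq CK$ and $|y_B|\leq CL^s$.

For $i\geq2$, the \emph{slab} $\mathcal B_i$ consists of the cells of $\mathcal B$ with $H^i\leq V_1/V_2<H^{i+1}$. It is empty for $i>1/\eta$. Set
\begin{align*}
S_i=\sum_{i'\geq i}\,\sum_{B\in\mathcal B_{i'}}y_BN_B,\qquad S^+=S_2,\qquad S^-(\Lambda)=S^+(\iota\Lambda),
\end{align*}
where $\iota$ exchanges the first two coordinates. Every cell of $\mathcal B$ belongs to a slab or to the image of a slab under $\iota$, so that $S^++S^-=\sum_{B\in\mathcal B}y_BN_B$.

\begin{lem}\label{lem:reduction}
$d_{W_4}(W,S^++S^-)\leq C\varepsilon$.
\end{lem}

\begin{proof}
For an integer $d\geq1$, let $W^{(d)}=T^s\sum_{u\in\Lambda\cap Q}F(u)\bbone_{\mathcal R}(du)$. We first show that
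\begin{align}\label{eq:trunc}
\bbe|W-W^{(d)}|\leq C(d^n/K)^\beta.
\end{align}
In case (P), $W-W^{(d)}$ is at most the sum of $z(u)^{-s}$ over the $u\in\Lambda\cap Q$ with $z(u)>K/d^n$, and \eqref{eq:count} applies. In case (C),
\begin{align*}
W-W^{(d)}=T\sum_{k}\Sigma\Big(\bigotimes_j\phi_{k_j}\Big),\qquad\phi_l(x)=\frac\pi p\cot\frac{\pi x}{p}\,\bbone_{\{2^l\leq d|x|<2^{l+1},\ |x|<p/2\}},
\end{align*}
where $k\in\bbz^n$ satisfies $\prod_j2^{k_j}>KT$ and $1<2^{k_j+1}/d<p$ for all $j$. The function $\phi_l$ is odd, with total variation $O(d2^{-l})$. By Proposition \ref{prop:odd} and Schur's test,
\begin{align*}
\bbe|W-W^{(d)}|^2\leq C\varrho T^2\sum_k\prod_j\frac{d}{2^{k_j}}\leq C\varrho T^2L^{n-1}\frac{d^n}{KT}\leq C\frac{d^n}{K}.
\end{align*}
This proves \eqref{eq:trunc}. Now set $W'=\zeta(ns)\sum_{d\geq1}\mu(d)d^{-ns}W^{(d)}$. The coefficients add up to $1$, and $\sum_dd^{-n(s-\beta)}<+\infty$. Hence $\bbe|W-W'|\leq CK^{-\beta}$.

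Let $\Omega$ be the event that every $v\in\Lambda\cap Q$ with $z(v)\leq2^nK$ belongs to $\mathcal I$. We count as in \eqref{eq:count}, summing first over a coordinate which is not involved in the violated condition. A violation of one of the first two conditions defining $\mathcal I$ replaces one factor $L$ by $O(\log H)$. A violation of the third has probability $O(1/L)$. Thus $\bbp(\Omega^c)\leq CK\eta$.

On $\Omega$, let $u\in\Lambda\cap Q$ satisfy $du\in\mathcal R$. Then $u\in\mathcal I$, so $F(u)=F_0(u)(1+O(H^{-6}))$ and $d^n\leq2^nKL$. In particular $du\in Q$. Conversely, if $d$ divides $v\in\Lambda\cap Q$, then $v/d\in\Lambda\cap Q$. Since $d^{-ns}F_0(u)=F_0(du)$ and $F_0$ is even, M\"obius inversion gives, on $\Omega$ and up to an error of negligible mean,
\begin{align*}
W'=b\,T^s\sum_{\substack{v\in\Lambda\cap Q\cap\mathcal R\\ v\text{ primitive},\ v_n>0}}F_0(v).
\end{align*}
On $\Omega$, these $v$ are exactly the points counted by the $N_B$, $B\in\mathcal B$. Replacing $bT^sF_0(v)$ by $y_B$ costs $O(L^s/M)$ for each point, hence $O(KL^s/M)=O(1/L)$ in the mean.
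\end{proof}
\noindent
The next lemma identifies the mean effect of a slab with the non-local part of the Stein operator. Let $e_{n,r}\tau_i$ be the measure of $\{t\in\Delta:\,i\eta\leq t_1-t_2<(i+1)\eta\}$. Then $\tau_i\leq C\eta$, and $\tau:=\sum_{i\geq2}\tau_i$ satisfies $1/2-C\eta\leq\tau\leq1/2$. For $f\in\mathcal H_2$, write $g_B(w)=f(w+y_B)-f(w)$.

\begin{lem}\label{lem:intensity}
For all $i\geq2$, $\sum_{B\in\mathcal B_i}m_B\leq CK\eta$. Moreover, there are $\delta_i\geq0$ with $\sum_i\delta_i\leq C\varepsilon$ such that, for all $f\in\mathcal H_2$ and all $w\in\bbr$,
\begin{align*}
\Big|\sum_{B\in\mathcal B_i}m_Bg_B(w)-\tau_i\mathcal Lf(w)\Big|\leq\delta_i.
\end{align*}
\end{lem}

\begin{proof}
In each of the $2^{n-1}$ orthants with $v_n>0$, use the coordinates $z=z(v)$ and $t_j=\log|v_j|/L$, $j<n$. Then $dv=p^{n-r}dt_1\cdots dt_{n-1}\,dz$. Let $e_{n,r}\tau_i(z)$ be the measure of the section, at level $z$ and in one orthant, of the union of the cells of $\mathcal B_i$. It vanishes for $z>2^nK$, and $\tau_i(z)\leq C\eta$. This gives the first assertion. Also $\sum_i\tau_i(z)\leq C$.

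In case (C), the map $v_1\mapsto-v_1$ preserves $\mathcal B_i$ and changes the sign of $y_B$. In both cases $g_B(w)$ can therefore be replaced by $D_zf(w)$, evaluated at the corner of $B$. This function of $z$ varies by $O(L^s/M)$ on a cell. So
\begin{align*}
\sum_{B\in\mathcal B_i}m_Bg_B(w)=\theta\int_0^{+\infty}D_zf(w)\tau_i(z)\,dz+O\left(\frac{K\eta L^s}{M}\right).
\end{align*}
For $1/L\leq z\leq K$, one has $\log|v_n|/L=n-r-\sum_{j<n}t_j+O(\eta)$. The sections then differ from the corresponding slices of $\Delta$ only within distance $O(\eta)$ of the boundary of $\Delta$ or of $\{t_1=t_2\}$, and within distance $O(1/(ML))$ of the $O(1/\eta)$ hyperplanes separating the slices. Hence $\sum_i|\tau_i(z)-\tau_i|\leq C\eta$ for such $z$. Using the bounds on $|D_zf|$ from Section \ref{sec:not}, the three ranges $z<1/L$, $1/L\leq z\leq K$ and $z>K$ contribute to $\sum_i\delta_i$ at most $C/L$, $CK\eta$ and $CK^{-\beta}$ respectively.
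\end{proof}
\noindent
For $k\in\bbz$, let $U_kv=(v_1+kv_2,v_2,\dots,v_n)$. This map preserves primitivity and the law of $\Lambda$. For a suitable range of $k$, it leaves the outer slabs in place and randomizes the next ones.

\begin{lem}\label{lem:unipotent}
Let $i\geq2$.\\
(i) For $|k|\leq H^{i-1}$, the probability that $S_i(U_k\Lambda)\neq S_i(\Lambda)$ is negligible.\\
(ii) Let $B\in\mathcal B_i$, $J=H^{i+2}$ and $A_B=J^{-1}\sum_{k=1}^JN_B(U_k\Lambda)$. Then $\bbe|A_B-m_B|\leq Cm_B/M$.
\end{lem}

\begin{proof}
(i) Let $B\in\mathcal B_{i'}$ with $i'\geq i$. For each $(v_2,\dots,v_n)$ in the projection of $B$, one has $|kv_2|\leq2V_1/H$. So at most $4V_1/H$ integers $v_1$ satisfy $\bbone_B(v)\neq\bbone_B(U_kv)$. The expected number of such points of $\Lambda$ is at most $Cm_BM/H$, and it remains to sum over $B$.

(ii) Write $B=I_1\times\dots\times I_n$. Changing the signs of both $v_1$ and $v_2$ if needed, assume that $\sigma_2=1$. Then $A_B$ is the sum, over the primitive $v\in\Lambda$, of
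\begin{align*}
g(v)=J^{-1}\#\{1\leq k\leq J:\,v_1+kv_2\in I_1\}\prod_{j\geq2}\bbone_{I_j}(v_j).
\end{align*}
Let $a=|I_1|/(JV_2)$, and note that $|I_1|/V_2\geq cH^2/M\geq M$ and $HV_1\leq JV_2\leq H^2V_1\leq Cp/H$. Suppose that $v_j\in I_j$ for all $j\geq2$. Then:
\begin{itemize}
\item $g(v)\leq Ca$ for all $v_1$;
\item $g(v)=a(1+O(1/M))$ if $-JV_2+2V_1\leq v_1\leq-3V_1$;
\item $g(v)=0$ unless $-2^{1/M}JV_2-2V_1\leq v_1\leq2V_1$.
\end{itemize}
With $\tilde B=[-JV_2,0)\times I_2\times\dots\times I_n$, it follows that $\sum_{v\in\bbz^n}|g(v)-a\bbone_{\tilde B}(v)|\leq C\vol(B)/M$. Hence, if $\tilde N$ is the number of primitive points of $\Lambda$ in $\tilde B$, then $\bbe|A_B-a\tilde N|\leq Cm_B/M$.

The integer points of $\tilde B$ belong to $Q$, so $\tilde N=\sum_d\mu(d)\#(\Lambda\cap d^{-1}\tilde B)$. Let $\mathsf v=\varrho\vol(\tilde B)$, so that $\mathsf v\geq HL^{-C}$. For $d\leq H$, the variable $\#(\Lambda\cap d^{-1}\tilde B)$ has mean $\mathsf vd^{-n}(1+O(M/H^2))$. By Proposition \ref{prop:var}, its variance is at most $CL^2\mathsf vd^{-n}$. For $d>H$, its mean is at most $CM^n\mathsf vd^{-n}$, because all the coordinates are non-zero. Since $\sum_dd^{-n/2}<+\infty$,
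\begin{align*}
\bbe\left|\tilde N-\frac{\mathsf v}{\zeta(n)}\right|\leq CL\sqrt{\mathsf v}+\frac{CM^n\mathsf v}{H}\leq\frac{\mathsf v}{M}.
\end{align*}
Finally, $a\mathsf v/\zeta(n)=m_B$.
\end{proof}
\noindent
The group $G=SL_2(\bbf_p)$ acts on the first two coordinates, and hence on $r$-dimensional subspaces. Let $\mathcal O$ be the orbit of $\Lambda$, and let $\bbe_{\mathcal O}$ be the conditional expectation given $\mathcal O$. The conditional law of $\Lambda$ is still invariant under every $U_k$. We can now verify the Stein identity \eqref{eq:steinid}, orbit by orbit.

\begin{prop}\label{prop:identity}
There are random variables $Z_i\geq0$, $2\leq i\leq1/\eta$, with $\sum_i\bbe Z_i\leq C\varepsilon$, such that for all $f\in\mathcal H_2$,
\begin{align*}
\left|\bbe_{\mathcal O}\left[f(S_i)-f(S_{i+1})-\tau_i\mathcal Lf(S_{i+1})\right]\right|\leq\bbe_{\mathcal O}Z_i.
\end{align*}
\end{prop}

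\begin{proof}
\textit{Step 1}: Let $n_i=\sum_{B\in\mathcal B_i}N_B$ and $\Xi_i=n_i(n_i+n_{i+1}+n_{i+2}-1)$. If $\Xi_i=0$, then either $n_i=0$, or $n_i=1$ and $S_{i+1}=S_{i+3}$. Otherwise $\Xi_i\geq n_i\geq1$. In all cases,
\begin{align}\label{eq:step1}
\Big|f(S_i)-f(S_{i+1})-\sum_{B\in\mathcal B_i}N_Bg_B(S_{i+3})\Big|\leq4\Xi_i.
\end{align}
The variable $\Xi_i$ counts pairs of distinct primitive vectors with positive last coordinate, and such vectors are linearly independent. The three slabs involved are covered by boxes $\prod_j[-2^{k_j+1},2^{k_j+1}]$ with $1\leq2^{k_j}\leq p/(2H)$, $\prod_j2^{k_j}\leq KT$, and $k_1-k_2$ in an interval of length $C\log H$. Summing first over $k_n$, the quantities $\mathsf v$ of Proposition \ref{prop:pairs} for these boxes add up to at most $C\varrho KTL^{n-2}\log H\leq CK\eta$. By that proposition, $\bbe\,\Xi_i\leq C(K\eta)^2$, the other terms being negligible.

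\textit{Step 2}: Let $B\in\mathcal B_i$ and $J=H^{i+2}$. By invariance,
\begin{align*}
\bbe_{\mathcal O}\left[N_Bg_B(S_{i+3})\right]=\frac1J\sum_{k=1}^J\bbe_{\mathcal O}\left[N_B(U_k\Lambda)\,g_B(S_{i+3}(U_k\Lambda))\right].
\end{align*}
Since $|g_B|\leq2$, this implies
\begin{align}\label{eq:step2}
\left|\bbe_{\mathcal O}\left[(N_B-m_B)g_B(S_{i+3})\right]\right|\leq\bbe_{\mathcal O}\left[2|A_B-m_B|+4E_B\right],
\end{align}
where
\begin{align*}
E_B=\frac1J\sum_{k=1}^JN_B(U_k\Lambda)\bbone_{\{S_{i+3}(U_k\Lambda)\neq S_{i+3}(\Lambda)\}}.
\end{align*}
By Proposition \ref{prop:var}, $\bbe N_B^2\leq L^C$. The Cauchy--Schwarz inequality and Lemma \ref{lem:unipotent} (i), applied with $i+3$, show that $\bbe E_B$ is negligible.

\textit{Step 3}: By Lemma \ref{lem:intensity} and $\|\mathcal Lf\|_\infty\leq C$,
\begin{align}\label{eq:step3}
\Big|\sum_{B\in\mathcal B_i}m_Bg_B(S_{i+3})-\tau_i\mathcal Lf(S_{i+1})\Big|\leq\delta_i+C\eta\,(n_{i+1}+n_{i+2}).
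\end{align}
Combining \eqref{eq:step1}--\eqref{eq:step3}, the inequality holds with
\begin{align*}
Z_i=4\Xi_i+\delta_i+C\eta\,(n_{i+1}+n_{i+2})+\sum_{B\in\mathcal B_i}\left(2|A_B-m_B|+4E_B\right),
\end{align*}
which does not depend on $f$. There are at most $1/\eta$ slabs, and $\bbe n_i\leq CK\eta$. With Lemma \ref{lem:unipotent} (ii), $\sum_i\bbe Z_i\leq C(K^2\eta+\varepsilon+K\eta+K/M)\leq C\varepsilon$.
\end{proof}
\noindent
It remains to separate the two halves.

\begin{lem}\label{lem:halves}
Uniformly over measurable functions $\phi$ and $\psi$ bounded by $1$, the quantity
\begin{align*}
\bbe\left[\phi(S^+)\psi(S^-)\right]-\bbe\left[\bbe_{\mathcal O}\phi(S^+)\,\bbe_{\mathcal O}\psi(S^-)\right]
\end{align*}
is negligible.
\end{lem}

\begin{proof}
This quantity is the inner product $\langle f;g\rangle$ of the functions $f=\phi(S^+)-\bbe_{\mathcal O}\phi(S^+)$ and $g=\psi(S^-)-\bbe_{\mathcal O}\psi(S^-)$ of $\Lambda$. Let $U_k'=\iota U_k\iota$ and $N=\lfloor H/2\rfloor$. By Lemma \ref{lem:unipotent} (i) with $i=2$, the $L^2$-norms of $f\circ U_{2k}-f$ and $g\circ U'_{2k}-g$ are negligible for $1\leq k\leq N$. Up to a negligible error,
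\begin{align*}
\langle f;g\rangle=\frac1N\sum_{k=1}^N\langle f\circ U_{2k};g\circ U'_{2k}\rangle=\Big\langle\frac1N\sum_{k=1}^N\pi(U'_{2k}U_{-2k})f;g\Big\rangle,
\end{align*}
where $\pi(\gamma)f=f\circ\gamma^{-1}$. The function $f$ is orthogonal to the $G$-invariant functions, so Lemma \ref{lem:expansion} bounds the right-hand side by $4N^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:stein}, under the conditional law given $\mathcal O$, to the $S_i$ taken in decreasing order of $i$. By Proposition \ref{prop:identity} and $\sum_i\tau_i^2\leq C\eta$, the distance from the conditional law of $S^+$ to the law of $X_\tau$ has mean at most $C\varepsilon$. The same holds for $S^-$, since $\iota$ permutes the orbits.

Let $\tilde S^+$ and $\tilde S^-$ be conditionally independent given $\mathcal O$, with the conditional laws of $S^+$ and $S^-$. The sum of two independent copies of $X_\tau$ has the law of $X_{2\tau}$. By subadditivity and the last assertion of Theorem \ref{thm:stein},
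\begin{align*}
d_{W_4}(\tilde S^++\tilde S^-,X)\leq C\varepsilon+C(1-2\tau)\leq C\varepsilon.
\end{align*}
Next, $\bbe|S^+|\leq CKL^s$, so $\bbp(|S^+|>L^{s+2})\leq C/L$. Cut $[-L^{s+2},L^{s+2}]$ into $O(L^{s+3})$ intervals $I_l$ of length at most $1/L$, and choose $w_l\in I_l$. For $h\in\mathcal H_4$,
\begin{align*}
\bbe h(S^++S^-)=\sum_l\bbe\left[\bbone_{I_l}(S^+)h(w_l+S^-)\right]+O(1/L),
\end{align*}
and similarly for $\tilde S^\pm$. Applying Lemma \ref{lem:halves} to each term gives $d_{W_4}(S^++S^-,\tilde S^++\tilde S^-)\leq C/L$. Lemma \ref{lem:reduction} concludes the proof.
\end{proof}

\section{Applications to Dedekind Sums and to Lattice Rules}\label{sec:app}
In this section, $a$ is uniformly distributed on $(\bbf_p^*)^n$ and $p\to+\infty$ along the primes. The line $\bbf_pa$ and the hyperplane $a^\perp$ are within total variation distance $n/p$ of a uniform line and of a uniform hyperplane. So Theorem \ref{thm:main} applies to them, with $r=1$ and $r=n-1$ respectively. As usual, $((x))=x-\lfloor x\rfloor-1/2$ for $x\notin\bbz$, and $((x))=0$ for $x\in\bbz$.

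\begin{cor}\label{cor:dedekind}
Let $n\geq4$ be even and let $\mathbf C$ be a standard Cauchy random variable. Then
\begin{align*}
\frac{d(p;a)}{p(\log p)^{n-1}}&\Longrightarrow\frac{(2/\pi)^{n-1}}{(n-1)!}\,\mathbf C,\\
\frac1{(\log p)^{n-1}}\sum_{k=1}^{p-1}\prod_{j=1}^n\left(\left(\frac{ka_j}{p}\right)\right)&\Longrightarrow\frac{1}{2\pi^{n-1}(n-1)!}\,\mathbf C.
\end{align*}
In both cases, the distance $d_{W_4}$ to the limit is $O((\log p)^{-1/5}(\log\log p)^2)$.
\end{cor}

\begin{proof}
We are in case (C), and $X$ has the law of $\pi2^{n-1}\mathbf C/(n-1)!$. For $\Lambda=\bbf_pa$, the first variable equals $(-1)^{n/2}\pi^{-n}W$. Next,
\begin{align*}
((x/p))=\frac{i}{2p}\sum_{v=1}^{p-1}\cot\frac{\pi v}{p}\,e^{2i\pi vx/p},\qquad x\in\bbz.
\end{align*}
Summing over $k$ modulo $p$ shows that the second variable equals $(-1)^{n/2}(2\pi)^{-n}W$ for $\Lambda=a^\perp$.
\end{proof}
\noindent
The points $ka/p$, $0\leq k<p$, are the nodes of a rank-one lattice rule on the torus. With $\bar v=\prod_j\max(1,|v_j|)$, its two classical figures of merit are (see \cite{SJ94})
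\begin{align*}
\mathcal P_s(a)=\sum_{v\in\bbz^n\setminus\{0\},\ \langle v;a\rangle\equiv0\,(p)}\bar v^{-s},\qquad\rho(a)=\min_{v\in\bbz^n\setminus\{0\},\ \langle v;a\rangle\equiv0\,(p)}\bar v.
\end{align*}
The first is the worst-case integration error in the Korobov class of smoothness $s>1$, and the second is the Zaremba index. For $n=2$, and on average over the modulus, a L\'evy limit law for the closely related $L^2$-discrepancy is proved in \cite{Bo24}.

\begin{cor}\label{cor:rules}
Let $n\geq3$, $s>1$ and $\theta=2^{n-1}/(\zeta(n)(n-1)!)$. Then $p^s(\log p)^{-s(n-1)}\mathcal P_s(a)$ converges in law to the positive $1/s$-stable variable given by \eqref{eq:XP}. Moreover, for all $x\geq0$,
\begin{align*}
\bbp\left(\rho(a)>\frac{xp}{(\log p)^{n-1}}\right)\longrightarrow e^{-\theta x}.
\end{align*}
\end{cor}

\begin{proof}
Let $\Lambda$ be a uniform hyperplane, so that $T=p/L^{n-1}$. We must show that the non-zero $v\notin Q$ contribute $o(1)$, in probability, to $T^s\mathcal P_s$. Those in $p\bbz^n$ contribute $O(T^sp^{-s})=o(1)$. The other $v$ with some $|v_j|>p/2$ contribute $O(\varrho T^sp^{1-s})=o(1)$ in the mean. The remaining ones have a vanishing coordinate, and at most $CxL^{n-2}$ of them satisfy $\bar v\leq x$. For these, $\varrho\sum_v\min(1,(T/\bar v)^s)\leq C\varrho TL^{n-2}\leq C/L$. The first assertion thus follows from case (P) of Theorem \ref{thm:main}.

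For the second, let $Y=T/\rho(a)$. For $s>2$,
\begin{align*}
\left(\frac{T^s\mathcal P_s}{T^2\mathcal P_2}\right)^{1/(s-2)}\leq Y\leq(T^s\mathcal P_s)^{1/s},
\end{align*}
and $T^2\mathcal P_2$ is tight. The limit of $T^s\mathcal P_s$ has the law of $2\zeta(ns)\sum_lz_l^{-s}$, where $z_1<z_2<\cdots$ is a Poisson process of intensity $\theta$ on $(0,+\infty)$. Letting first $p\to+\infty$ and then $s\to+\infty$ shows that $Y$ converges in law to $1/z_1$.
\end{proof}

\begin{rem}
(i) At $n=2$, both scales in Corollary \ref{cor:dedekind} reduce to Vardi's constant $1/(2\pi)$ for $s(a,p)/\log p$. That case is not covered by our proof, which uses $n\geq3$ in several places, for instance in Lemma \ref{lem:planar} (iv).\\
(ii) Composite denominators are not treated here. Primality is used in Section \ref{sec:second} and in both lemmas of the appendix. The rate in Theorem \ref{thm:main} is not claimed to be optimal.
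\end{rem}

\appendix
\section{Appendix}
Let $1\leq V,V'\leq p/2$ and $\mathcal D=[-V,V]\times[-V',V']$. For $\kappa\in\bbf_p^*$, choose a non-zero $(x,y)\in\Gamma_\kappa$ minimizing $\ell=\max(|x|/V,|y|/V')$, and call it the \emph{minimal vector}. Set $\omega(\kappa)=1/\ell$ if $\ell\leq1$, and $\omega(\kappa)=0$ otherwise.

\begin{lem}\label{lem:planar}
(i) If $\omega(\kappa)>0$, every rectangle $\mathcal D'\subset\mathcal D$ contains $\operatorname{area}(\mathcal D')/p+O(\omega(\kappa))$ points of $\Gamma_\kappa$.\\
(ii) Among the non-zero points of $\Gamma_\kappa\cap\mathcal D$, at most $2\omega(\kappa)$ are multiples of the minimal vector, and at most $CVV'/p$ are not.\\
(iii) $\omega\leq\sqrt{VV'}$, $\sum_\kappa\omega(\kappa)\leq CVV'$ and $\sum_\kappa\omega(\kappa)^2\leq CL^2VV'$.\\
(iv) $\sum_\kappa\omega(\kappa)^n\leq C(VV')^{n/2}\min(V/V',V'/V)^{n/2-1}$.\\
(v) The sum of $\omega(\kappa)^n$ over those $\kappa$ whose minimal vector satisfies $|xy|\geq\sqrt{p/2}$ is at most $CL^2p^{-1/4}(VV')^{n/2}$.
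\end{lem}

\begin{proof}
Rescale $\mathcal D$ to $[-1,1]^2$. The linear map sending a reduced basis of the rescaled lattice to the standard basis has norm $O(1/\ell)$. It sends $\mathcal D'$ to a convex set of area $\operatorname{area}(\mathcal D')/p$ and of perimeter $O(1/\ell)$, and (i) follows. The first half of (ii) is clear. If $\Gamma_\kappa\cap\mathcal D$ is not contained in a line and has $N$ points, then its convex hull splits into at least $N-2$ lattice triangles, each of area at least $p/2$. This gives the second half.

If $\omega(\kappa)>0$, the minimal vector satisfies $0<|x|\leq V$ and $0<|y|\leq V'$, and it determines $\kappa$. Moreover,
\begin{align*}
\omega(\kappa)=\min(V/|x|,V'/|y|)\leq\sqrt{VV'/|xy|}.
\end{align*}
Summing over $(x,y)$ gives (iii). It also gives (v), since $|xy|^{-n/2}\leq Cp^{-1/4}|xy|^{-1}$ in that range. For (iv), assume by symmetry that $V'\leq V$. For each $y\neq0$,
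\begin{align*}
\sum_{x\neq0}\min(V/|x|,V'/|y|)^n\leq C\,\frac{V|y|}{V'}\left(\frac{V'}{|y|}\right)^n,
\end{align*}
and $\sum_{y\neq0}|y|^{1-n}<+\infty$ because $n\geq3$. So the sum is at most $CV(V')^{n-1}$.
\end{proof}
\noindent
The last lemma is the argument of Bourgain and Gamburd \cite{BG08}, run with a growing number of generators as in \cite{MMS22}. A proof is included because all the representations of $G=SL_2(\bbf_p)$ are needed. It relies on their flattening result \cite[Proposition 2]{BG08}, which reads as follows, norms being taken for the counting measure. For $0<\gamma<3/4$ there is $\delta>0$ such that, for $p$ large, $\|\vartheta*\vartheta\|_2<p^{-\delta}\|\vartheta\|_2$ whenever $\vartheta$ is a symmetric probability measure on $G$ with
\begin{align*}
\|\vartheta\|_\infty<p^{-\gamma},\qquad p^{-3/2+\gamma}<\|\vartheta\|_2<p^{-\gamma},\qquad\vartheta^{*2}(G_0)<p^{-\gamma}
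\end{align*}
for all proper subgroups $G_0$ of $G$.

\begin{lem}\label{lem:expansion}
Let $N=N(p)\to+\infty$ with $\log N=o(\log p)$, and let $\gamma_k=\left(\begin{smallmatrix}1&0\\2k&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&-2k\\0&1\end{smallmatrix}\right)$. There is an absolute constant $c>0$ such that, for $p$ large and every unitary representation $\pi$ of $G$ without non-zero invariant vectors,
\begin{align*}
\Big\|\frac1N\sum_{k=1}^N\pi(\gamma_k)\Big\|\leq N^{-c}.
\end{align*}
\end{lem}

\begin{proof}
The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group. The elements $c_j=A^jBA^{-j-1}$ are free, being a Schreier basis of the kernel of the morphism $A,B\mapsto1\in\bbz$. Since $\gamma_k=B^kA^{-k}=c_0c_1\cdots c_{k-1}$, the matrices $\gamma_1,\dots,\gamma_N$ freely generate a free subgroup of $SL_2(\bbz)$. Lengths below refer to these generators.

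Let $\sigma$ be the uniform measure on $\{\gamma_1,\dots,\gamma_N\}$ and let $\check\sigma$ be its image under inversion. By Haagerup's inequality \cite{H79}, convolution by $\sigma$ has norm at most $2/\sqrt N$ on $\ell^2$ of the free group. Hence all the atoms of $(\check\sigma*\sigma)^{*l}$ are at most $(4/N)^l$. Take $l=\lfloor L/(400\log N)\rfloor$, and let $\vartheta$ be the image of $(\check\sigma*\sigma)^{*l}$ in $G$. Since $\|\gamma_k^{\pm1}\|\leq N^3$, a word of length at most $64l$ has entries at most $p^{0.48}$. Such a word is therefore trivial modulo $p$ only if it is trivial.

Let $G_0$ be a proper subgroup, let $m=4l$, and let $\mathcal W$ be the set of words of length at most $m$ which reduce into $G_0$. By Dickson's classification, either $\#G_0\leq120$, and then $\#\mathcal W\leq120$, or $G_0$ is metabelian. In the latter case, the double commutators of elements of $\mathcal W$, whose length is at most $64l$, are trivial. The commutators $[g,g']$, for $g,g'\in\mathcal W$, then commute with each other. They lie in one cyclic subgroup and so take at most $8m+1$ values. For a fixed $g\neq1$, each fiber of $g'\mapsto[g,g']$ lies in a coset of the cyclic centralizer of $g$, and so contains at most $4m+1$ elements of $\mathcal W$. In all cases $\#\mathcal W\leq Cm^2$, and
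\begin{align*}
\vartheta^{*2}(G_0)\leq Cm^2(4/N)^{2l}=p^{-1/200+o(1)}.
\end{align*}
By symmetry, $\vartheta(gG_0)^2\leq\vartheta^{*2}(G_0)$ for all $g\in G$, and $\|\vartheta\|_2^2=\vartheta^{*2}(\{1\})$. So every convolution power of $\vartheta$ has $\ell^2$-norm at most $p^{-1/500}$, and gives mass at most $p^{-1/500}$ to every coset of a proper subgroup. Iterating the flattening result with $\gamma=1/600$, there is an absolute constant $k_0$ such that $\|\vartheta^{*k_0}\|_2\leq p^{-3/2+\gamma}$.

We may assume that $\pi$ is irreducible. Its dimension is then at least $(p-1)/2$, and Plancherel's formula gives
\begin{align*}
\frac{p-1}{2}\,\|\pi(\sigma)\|^{4lk_0}=\frac{p-1}{2}\,\|\pi(\vartheta^{*k_0})\|^2\leq\#G\,\|\vartheta^{*k_0}\|_2^2\leq p^{2\gamma}.
\end{align*}
Thus $\|\pi(\sigma)\|\leq p^{-1/(8lk_0)}\leq N^{-50/k_0}$.
\end{proof}

\end{document}
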